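\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\cL{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Card}{Card}

\title{Conjugacy of substitution shifts in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the complexity of the isomorphism problem for the shift spaces defined by primitive morphisms, which Durand and Leroy (2022) proved to be decidable.
We show that it can be solved in polynomial time, the alphabets being part of the input.
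On the way, we bound by $3|\sigma|^{4n}$ the constant of recognizability of an aperiodic primitive morphism $\sigma$ on $n$ letters.
This replaces a doubly exponential bound and is optimal up to a constant factor in the exponent.
Our starting point is the descent to an elementary morphism used by B\'eal, Perrin, Restivo and Steiner.
\end{abstract}

\section{Introduction}
A primitive morphism $\sigma\colon A^*\to A^*$ defines a minimal shift space $X(\sigma)$, made of the bi-infinite sequences which locally look like the words $\sigma^m(a)$.
Very different morphisms may define conjugate shifts, that is, isomorphic dynamical systems.
The isomorphism problem asks to tell, from two morphisms $\sigma$ and $\tau$, whether $X(\sigma)$ and $X(\tau)$ are conjugate.

For morphisms of constant length, algorithms were given by Coven, Dekking and Keane~\cite{CDK} and by Coven, Quas and Yassawi~\cite{CQY}.
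Salo and T\"orm\"a~\cite{ST} described the factor maps in the constant length and Pisot cases.
Decidability in general was proved by Durand and Leroy~\cite{DL22}.
They compute a bound on the radius of a factor map, up to a power of the shift, and then test the block maps of this radius.
This leaves open the existence of an efficient algorithm.
We do not know of an earlier polynomial-time algorithm, even for constant length.

There are two obstacles.
The first one is the constant in Moss\'e's Theorem \cite{Mosse92,Mosse96}, which measures how much of $\sigma(x)$ must be read to recover one letter of~$x$.
The general bound on this constant, due to Durand and Leroy~\cite{DL17}, is doubly exponential in the number of letters; small bounds are known for binary morphisms of constant length~\cite{KM}.
The second obstacle is that all conjugacies between two given shifts may have exponential radius (Example~\ref{ex:radius}).
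Their local rules then cannot be written down, let alone enumerated.

We prove the following result, in which a morphism is given by the list of the images of its letters.
The full statement is Theorem~\ref{t:main}.

\begin{maintheorem}
Given two primitive morphisms $\sigma$ and $\tau$, one can decide in polynomial time whether $X(\sigma)$ and $X(\tau)$ are conjugate.
\end{maintheorem}

For infinite shifts, the algorithm also finds all conjugacies up to powers of the shift, in compressed form.
Two steps of the proof improve the bounds mentioned above.
The constant of recognizability of an aperiodic primitive morphism on $n$ letters, with images of length at most $|\sigma|$, is at most $3|\sigma|^{4n}$ (Theorem~\ref{t:mosse}), and it can be of order $|\sigma|^{n-1}$ or more.
The radius of a factor map is, up to a power of the shift, at most simply exponential in the size of the input (Theorem~\ref{t:radius}).

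The first bound, on which everything else depends, comes from an idea of B\'eal, Perrin, Restivo and Steiner~\cite{BPRS}.
They observed that each failure of recognizability in a sequence of morphisms allows one to factorize through a smaller alphabet, because elementary morphisms are recognizable for aperiodic points~\cite{KMP}.
They use this to count the levels at which an $S$-adic shift is not recognizable.
We use it to control lengths: the descent has fewer than $n$ steps, so it ends with an elementary morphism of total length at most $|\sigma|^n$.
As a consequence, a conjugacy is visible after polynomially many iterations of $\sigma$ and~$\tau$, and words of this kind can be handled by straight-line programs.

The qualitative facts behind the other steps are known.
The desubstitution of factor maps in Section~\ref{s:factor} follows \cite{ST,DL22}.
The use of asymptotic orbits to locate isomorphisms appears in \cite{BD,CQY,DDMP}, and the fact that an isomorphism intertwines powers of the two morphisms is proved for tiling spaces in \cite{BS,Kwapisz}.
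What we add are the bounds on radii and exponents, and the algorithm.
We give proofs of all these steps and do not use the result of~\cite{DL22}.

Section~\ref{s:symbolic} fixes the notation.
Elementary morphisms are treated in Section~\ref{s:elementary} and applied to the constant of recognizability in Section~\ref{s:mosse}.
We bound the radius of factor maps in Section~\ref{s:factor}, compute return words in Section~\ref{s:return}, and study conjugacies in Section~\ref{s:conj}.
The Main Theorem is proved in Section~\ref{s:algo}.

\section{Symbolic dynamics}\label{s:symbolic}
The standard facts quoted in this section can be found in~\cite{DP}.

\subsection{Words}
The letters of a word $w$ are indexed from $0$ to $|w|-1$.
For a word or a sequence $w$, we write $w_{[i,j)}=w_i\cdots w_{j-1}$ and $w_{[i,j]}=w_i\cdots w_j$.
We say that $w$ has \emph{period} $d\ge1$ if $w_i=w_{i+d}$ whenever both letters are defined.
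By the theorem of Fine and Wilf, a word with periods $d,d'$ and length at least $d+d'$ has period $\gcd(d,d')$.

\subsection{Shift spaces}
We denote by $T$ the shift on $A^\Z$, given by $(Tx)_i=x_{i+1}$.
A \emph{shift space} is a nonempty closed set $X\subseteq A^\Z$ with $TX=X$.
It is \emph{minimal} if it contains no other shift space.
In that case, all forward orbits are dense, and $X$ is either a single periodic orbit or an infinite set without periodic points.
By the theorem of Morse and Hedlund, a minimal shift space with at most $d$ factors of length $d$ has at most $d$ points.

A function on $X$ has \emph{radius} $r$ if its value at $x$ depends only on $x_{[-r,r]}$.
A \emph{factor map} $\varphi\colon X\to Y$ is a continuous surjection commuting with~$T$, and a \emph{conjugacy} is a bijective factor map.
We say that $\varphi$ has radius $r$ if $x\mapsto\varphi(x)_0$ has radius~$r$.
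Every factor map has some radius.

A pair $(x,x')$ of points of $X$ is \emph{branching} if $x_i=x'_i$ for all $i<0$ and $x_0\ne x'_0$.
We then call $x$ a \emph{branching point}.
Every infinite shift space has a branching pair, and the same holds with left and right exchanged.

\subsection{Morphisms}
For a morphism $\sigma\colon A^*\to B^*$, we set
\[
|\sigma|=\max_{a\in A}|\sigma(a)|,\qquad
\mn{\sigma}=\min_{a\in A}|\sigma(a)|,\qquad
\|\sigma\|=\sum_{a\in A}|\sigma(a)|.
\]
Composition of maps is written as a product.
If $\sigma$ is \emph{non-erasing}, that is, $\mn\sigma\ge1$, it acts on $A^\Z$ by concatenation, the word $\sigma(x_0)$ starting at position~$0$.
A \emph{centered $\sigma$-representation} of $y\in B^\Z$ is a pair $(x,k)$ with $y=T^k\sigma(x)$ and $0\le k<|\sigma(x_0)|$.
It is \emph{in $X$} if $x\in X$.
Such a representation cuts $y$ into blocks $\sigma(x_j)$.
Its \emph{state} at position $t$ is the pair $(a,i)$ such that $y_t$ is the letter of index $i$ of a block $\sigma(x_j)$ with $x_j=a$.
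Thus the state at $0$ is $(x_0,k)$, and the sequence of states determines the representation.

A morphism $\sigma\colon A^*\to A^*$ is \emph{primitive} if $|\sigma|\ge2$ and, for some $m\geq 1$, each word $\sigma^m(a)$ contains all letters.
By Wielandt's bound, this holds for all $m\ge\Card(A)^2$.
Let $\cL(\sigma)$ be the set of factors of the words $\sigma^m(a)$, let $\cL_k(\sigma)$ be the set of those of length~$k$, and let $X(\sigma)$ be the set of points whose factors all lie in $\cL(\sigma)$.
For primitive $\sigma$, the shift $X(\sigma)$ is minimal, its set of factors is $\cL(\sigma)$, and it is mapped into itself by~$\sigma$.
Each of its points has, for each $m$, a centered $\sigma^m$-representation in $X(\sigma)$.

The dominant eigenvalue $\lambda$ of the incidence matrix of a primitive morphism $\sigma$ satisfies $1<\lambda\le|\sigma|$.
It is an algebraic integer of degree at most $\Card(A)$, whose conjugates have modulus at most~$\lambda$.
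By the Perron--Frobenius Theorem, the limit
\[
\ell_\sigma(w)=\lim_{m\to\infty}|\sigma^m(w)|/\lambda^m
\]
exists.
The function $\ell_\sigma$ is additive, positive on letters, and $\ell_\sigma(\sigma(w))=\lambda\ell_\sigma(w)$.

\begin{lemma}\label{l:lengths}
Let $\sigma$ be a primitive morphism on $n$ letters and let $m\ge0$.
\begin{enumerate}
\item[\rm(i)] We have $|\sigma^m|\le|\sigma|^{n-1}\mn{\sigma^m}$ and $\mn{\sigma^{m+n}}\ge2\mn{\sigma^m}$.
\item[\rm(ii)] A word of $\cL(\sigma)$ of length at least $2|\sigma^m|$ contains $\sigma^m(a)$ for some letter~$a$.
\item[\rm(iii)] A word of $\cL(\sigma)$ of length at most $\mn{\sigma^m}$ occurs in $\sigma^{m+2n^2}(a)$ for every letter~$a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For all letters $a,b$, the letter $b$ occurs in $\sigma^j(a)$ for some $j\le n-1$.
Hence $|\sigma^m(b)|\le|\sigma^j(\sigma^m(a))|\le|\sigma|^{n-1}|\sigma^m(a)|$.
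Choosing $b$ with $|\sigma(b)|\ge2$ shows that $|\sigma^n(a)|\ge2$.
This proves~(i).
Assertion (ii) holds because every word of $\cL(\sigma)$ occurs in $\sigma^m(x)$ for some $x\in X(\sigma)$.

Let $F_j$ be the set of factors of length $2$ of the words $\sigma^j(b)$, $b\in A$.
Since every letter occurs in the image of a letter, $F_j\subseteq F_{j+1}$.
Moreover, $F_{j+1}$ consists of $F_1$ and of the factors of length $2$ of the words $\sigma(bc)$ with $bc\in F_j$.
The sequence is therefore constant as soon as two consecutive terms are equal, and $F_{n^2}=\cL_2(\sigma)$.
Thus $\sigma^{2n^2}(a)$ contains all words of $\cL_2(\sigma)$.
A word as in (iii) occurs in $\sigma^m(bc)$ for some $bc\in\cL_2(\sigma)$, whence the result.
\end{proof}

\begin{lemma}\label{l:powers}
Let $\sigma$ be a primitive morphism on $n$ letters.
If some word of $\cL(\sigma)$ has period $d$ and length at least $4d|\sigma|^{2n}$, then $\Card(X(\sigma))\le d$.
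\end{lemma}

\begin{proof}
Let $w$ be such a word and let $i\ge1$ be minimal with $\mn{\sigma^i}\ge2d$.
By Lemma~\ref{l:lengths}, we have $|\sigma^{i+n}|\le|\sigma|^{2n}\mn{\sigma^{i-1}}<2d|\sigma|^{2n}$, so that $w$ contains a word $\sigma^{i+n}(a)$.
The letter $a$ occurs in $\sigma^j(a)$ for some $1\le j\le n$.
The word $u=\sigma^{i+n-j}(a)$ has length at least $2d$ and occurs in $\sigma^j(u)$, which has period~$d$.
Hence $u$ and $\sigma^j(u)$ have the same factors of length~$d$, and there are at most $d$ of them.

If two words of length at least $d$ have the same factors of length $d$, so do their images under a non-erasing morphism.
Consequently, all the words $\sigma^{tj}(u)$, $t\ge0$, have the same factors of length $d$.
By primitivity, $\Card(\cL_d(\sigma))\le d$, and the theorem of Morse and Hedlund applies.
\end{proof}

\section{Elementary morphisms}\label{s:elementary}
\begin{definition}
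A morphism $\gamma\colon C^*\to A^*$ is \emph{elementary} if it is not the composition of two morphisms $C^*\to B^*\to A^*$ with $\Card(B)<\Card(C)$.
\end{definition}

This definition is due to Ehrenfeucht and Rozenberg~\cite{ER}.
An elementary morphism is non-erasing.
We use the following theorem of Karhum\"aki, Ma\v{n}uch and Plandowski~\cite{KMP}, in the form given in \cite{BPR} and in \cite[Section~4]{BPRS}.

\begin{proposition}\label{p:KMP}
If $\gamma\colon C^*\to A^*$ is elementary, a point of $A^\Z$ with two distinct centered $\gamma$-representations is periodic.
\end{proposition}

We first turn it into a statement on finite words.

\begin{lemma}\label{l:local}
Let $\gamma$ be elementary and let $R\ge S\ge\|\gamma\|^2$.
Suppose that two points $y,y'$ with $y_{[-R,R]}=y'_{[-R,R]}$ have centered $\gamma$-representations whose states at $0$ differ.
Then $y_{[-R+S,R-S]}$ has a period $d\le S$.
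\end{lemma}

\begin{proof}
Consider the graph whose vertices are the $\|\gamma\|$ possible states.
It has an edge from $(c,i)$ to $(c,i+1)$ if $i+1<|\gamma(c)|$, and from $(c,|\gamma(c)|-1)$ to every $(c',0)$.
Label the vertex $(c,i)$ by the letter $\gamma(c)_i$.
The centered representations of a point correspond to the bi-infinite paths labeled by this point.

For $-R\le t\le R$, let $\pi_t$ be the pair of states of the two representations at position~$t$.
There are at most $S$ pairs of states.
We can thus find $-R\le s<s'\le-R+S$ and $R-S\le t<t'\le R$ with $\pi_s=\pi_{s'}$ and $\pi_t=\pi_{t'}$.
Keep $\pi_s,\dots,\pi_{t'}$ and extend this sequence to the left with period $d=s'-s$ and to the right with period $t'-t$.
We obtain two bi-infinite paths with the same label $z$, which differ at~$0$.
By Proposition~\ref{p:KMP}, the point $z$ is periodic.
It has period $d$ on a half-line, hence everywhere, and it agrees with $y$ on $[s,t']$.
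\end{proof}

The next lemma is the descent of \cite[Section~7]{BPRS}, with an estimate of the lengths.

\begin{lemma}\label{l:descent}
Let $\sigma\colon A^*\to A^*$ be a primitive morphism on $n$ letters.
There are $j<n$ and non-erasing morphisms $\alpha,\beta$ such that $\sigma^j=\alpha\beta$, the morphism $\sigma\alpha$ is elementary, and $\|\sigma\alpha\|\le|\sigma|^n$.
\end{lemma}

\begin{proof}
Let $B_0=A$ and let $\alpha_0$ be the identity.
As long as $\sigma\alpha_j\colon B_j^*\to A^*$ is not elementary, write $\sigma\alpha_j=\alpha_{j+1}\beta_{j+1}$, where $\alpha_{j+1}$ is defined on an alphabet $B_{j+1}$ smaller than~$B_j$.
Delete from $B_{j+1}$ the letters erased by $\alpha_{j+1}$ and those which do not occur in the image of $\beta_{j+1}$.
Then both morphisms are non-erasing and $|\alpha_{j+1}|\le|\sigma|\,|\alpha_j|$.

By induction, $\sigma^j=\alpha_j\beta_j\cdots\beta_1$, $|\alpha_j|\le|\sigma|^j$ and $1\le\Card(B_j)\le n-j$.
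The process therefore stops at some $j<n$.
We then have $\|\sigma\alpha_j\|\le(n-j)|\sigma|^{j+1}\le|\sigma|^n$, because $n-j\le2^{n-j-1}$.
\end{proof}

\section{The constant of recognizability}\label{s:mosse}
\begin{definition}
A non-erasing morphism $\sigma$ is \emph{recognizable in $X$ with constant $R$} if, whenever $(x,k)$ and $(x',k')$ are centered $\sigma$-representations in $X$ of two points which agree on $[-R,R]$, we have $(x_0,k)=(x'_0,k')$.
\end{definition}

Applying the condition at all positions, we see that centered $\sigma$-representations in $X$ are then unique.

\begin{theorem}\label{t:mosse}
Let $\sigma$ be a primitive morphism on $n$ letters.
If $X(\sigma)$ is infinite, then $\sigma$ is recognizable in $X(\sigma)$ with constant $3|\sigma|^{4n}$.
If $X(\sigma)$ is finite, it has at most $|\sigma|^{2n}$ points.
\end{theorem}

\begin{proof}
Put $X=X(\sigma)$, $R=3|\sigma|^{4n}$ and $S=|\sigma|^{2n}$.
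If $X$ is finite, there are more centered representations in $X$ than points in $X$, so $\sigma$ is not recognizable with any constant.
For both assertions, it thus suffices to prove that $\Card(X)\le S$ whenever $\sigma$ is not recognizable with constant~$R$.

Let $(x,k)$ and $(x',k')$ be centered $\sigma$-representations in $X$ of points $y,y'$ which agree on $[-R,R]$, with $(x_0,k)\ne(x'_0,k')$.
Take $j,\alpha$ as in Lemma~\ref{l:descent} and put $\gamma=\sigma\alpha$.
Since $x$ has a centered $\sigma^j$-representation, it has a centered $\alpha$-representation $(z,i)$.
With $h=|\sigma(\alpha(z_0)_{[0,i)})|+k$, the pair $(z,h)$ is a centered $\gamma$-representation of~$y$.
Its state $(z_0,h)$ determines $i$, $k$ and $x_0=\alpha(z_0)_i$.
The same construction for $y'$ therefore gives a different state at~$0$.

By Lemma~\ref{l:local}, the word $y_{[-R+S,R-S]}\in\cL(\sigma)$ has a period $d\le S$.
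Its length exceeds $2R-2S\ge4|\sigma|^{4n}\ge4d|\sigma|^{2n}$.
Lemma~\ref{l:powers} gives $\Card(X)\le S$.
\end{proof}

\begin{corollary}\label{c:powers}
If $X(\sigma)$ is infinite, then $\sigma^m$ is recognizable in $X(\sigma)$ with constant $3n|\sigma|^{5n}\mn{\sigma^m}$, for every $m\ge0$.
\end{corollary}

\begin{proof}
Let $R=3|\sigma|^{4n}$ and let $R_m$ be a constant for $\sigma^m$, with $R_0=0$.
If $(z,k)$ is the centered $\sigma^m$-representation of $y$ in $X(\sigma)$, the letters $y_i$ with $|i|\le R_m+R|\sigma^m|$ determine $k$ and $z_{[-R,R]}$.
They thus determine the state at $0$ of the $\sigma$-representation of $z$, and hence that of the $\sigma^{m+1}$-representation of~$y$.
So we may take $R_m=R\sum_{i<m}|\sigma^i|$.
By Lemma~\ref{l:lengths}(i), this is at most $2nR|\sigma|^{n-1}\mn{\sigma^m}$.
\end{proof}

The exponent in Theorem~\ref{t:mosse} has to grow linearly with~$n$.

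\begin{example}\label{ex:constant}
Let $n\ge3$, let $r\ge3$ be odd, and define
\[
\sigma\colon a_i\mapsto a_{i+1}^r\ \text{ for }1\le i<n,\qquad a_n\mapsto a_1a_n.
\]
This morphism is primitive and $|\sigma|=r$.
Its characteristic polynomial $t^{n-1}(t-1)-r^{n-1}$ takes odd values at all integers.
Hence $X(\sigma)$ is infinite, since otherwise the vector counting the letters of a shortest period would be an eigenvector with integer eigenvalue.
The word $a_{n-1}^{r^{n-2}}\in\cL(\sigma)$ has image $a_n^{r^{n-1}}$, in which consecutive positions have different states.
The constant of recognizability is thus at least $(r^{n-1}-1)/2$.
\end{example}

\section{Factor maps}\label{s:factor}
From now on, $\sigma\colon A^*\to A^*$ and $\tau\colon B^*\to B^*$ are primitive morphisms with dominant eigenvalues $\lambda$ and~$\mu$.
We put
\[
X=X(\sigma),\qquad Y=X(\tau),\qquad n=\Card(A),\qquad N=\|\sigma\|+\|\tau\|.
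\]
A quantity is called \emph{polynomial} if it is at most $N^c$, and \emph{exponential} if it is at most $2^{N^c}$, where $c$ is an absolute constant.

In this section, $X$ and $Y$ are infinite.
Set $K=N^{6N}$.
By Lemmas~\ref{l:lengths} and~\ref{l:powers} and Corollary~\ref{c:powers}, the following properties hold for $\sigma$, and likewise for~$\tau$.
\begin{enumerate}
\item[(K1)] For all $m$, we have $|\sigma^{m+1}|\le K\mn{\sigma^m}$.
\item[(K2)] A word of $\cL(\sigma)$ with period $d$ has length less than $Kd$.
\item[(K3)] For all $m$, the morphism $\sigma^m$ is recognizable in $X$ with constant $K\mn{\sigma^m}$.
\end{enumerate}

We begin with an estimate for coboundaries.

\begin{lemma}\label{l:coboundary}
Let $\eta\colon X\to\Z$ be continuous.
Suppose that the absolute value and the radius of $g=\eta T-\eta$ are at most $C\ge2$.
Then $\max\eta-\min\eta$ and the radius of $\eta$ are at most $2^{(N\log_2C)^c}$, for an absolute constant~$c$.
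\end{lemma}

\begin{proof}
For a function $f$ on $X$, let $Mf(x)=\sum_{0\le i<|\sigma(x_0)|}f(T^i\sigma(x))$.
Since $\sigma(Tx)=T^{|\sigma(x_0)|}\sigma(x)$, we have $M(fT-f)=f\sigma T-f\sigma$.
In particular,
\begin{equation}\label{e:Mg}
M^mg(x)=\eta\sigma^m(Tx)-\eta\sigma^m(x)=\sum_{0\le i<|\sigma^m(x_0)|}g(T^i\sigma^m(x)).
\end{equation}
Let $V$ be the vector space of real functions depending only on $x_{-1}x_0x_1$.
Let $V_0\subseteq V$ be the space of functions $fT-f$ with $f$ depending only on $x_{-1}x_0$.
Both spaces are invariant under~$M$.

For $m_0=n\lceil\log_2C\rceil$, we have $\mn{\sigma^{m_0}}\ge C$, so $M^{m_0}g\in V$.
For large $m$, the function $\eta\sigma^m$ depends only on $x_{-1}x_0$ by continuity, so $M^mg\in V_0$.
As $\dim(V/V_0)\le n^3$, we have $M^mg\in V_0$ already for $m=m_0+n^3$.
Fix this $m$ and write $M^mg=fT-f$, with $f$ depending only on $x_{-1}x_0$.
The function $\eta\sigma^m-f$ is continuous and $T$-invariant, hence constant.
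Thus $\eta\sigma^m$ depends only on $x_{-1}x_0$.

The graph with vertices $\cL_2(\sigma)$ and an edge from $ab$ to $bc$ for each $abc\in\cL_3(\sigma)$ is connected.
By \eqref{e:Mg}, any two values of $\eta\sigma^m$ therefore differ by at most $n^2C|\sigma^m|$.
Finally, if $(x,k)$ is the centered $\sigma^m$-representation of $z$ in $X$, then
\[
\eta(z)=\eta\sigma^m(x)+\sum_{1\le i\le k}g(T^{-i}z).
\]
Hence $\max\eta-\min\eta\le(n^2+2)C|\sigma^m|$ and, by (K3), $\eta$ has radius $(K+1)|\sigma^m|+C$.
We conclude with $|\sigma^m|\le N^m$.
\end{proof}

For continuous maps $f,g\colon X\to Y$, we write $f\sim g$ if
\[
f(x)=T^{\delta(x)}g(x)\quad\text{for all }x\in X
\]
with a bounded function $\delta\colon X\to\Z$, called the \emph{offset}.
This is an equivalence relation.
The offset is unique because $Y$ has no periodic point, and continuous because its finitely many level sets are closed.

Two cancellation rules will be used.
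First, $f\sim g$ if and only if $\tau^jf\sim\tau^jg$, by uniqueness of centered $\tau^j$-representations.
Second, suppose that $fT\sim f$ and $gT\sim g$.
Then $f\sim g$ if and only if $f\sigma^m\sim g\sigma^m$, since every point of $X$ is a bounded shift of a point of $\sigma^m(X)$.

If $\varphi\colon X\to Y$ is a factor map and $\varphi\sigma^p\sim\tau^q\varphi$ with offset $\delta$, then evaluating both maps at $x$ and at $T^kx$ gives
\begin{equation}\label{e:offset}
\delta(T^kx)-\delta(x)=|\sigma^p(x_{[0,k)})|-|\tau^q(\varphi(x)_{[0,k)})|\qquad(k\ge0).
\end{equation}

A pair $(m,j)$ is \emph{balanced} if $\mn{\sigma^m}\le K\mn{\tau^j}$ and $\mn{\tau^j}\le K\mn{\sigma^m}$.
The maps $\psi$ in the next lemma are dill maps in the sense of~\cite{ST}.

\begin{lemma}\label{l:dill}
Let $(m,j)$ be balanced and let $\varphi\colon X\to Y$ be a factor map of radius $\mn{\sigma^m}$.
There are a continuous map $\psi\colon X\to Y$ and a function $\kappa\colon X\to\{0,\dots,C\}$, where $C=K^2+2$, such that
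\[
\varphi\sigma^m\sim\tau^j\psi,\qquad \psi(Tx)=T^{\kappa(x)}\psi(x).
\]
The function $x\mapsto\psi(x)_{[0,\kappa(x)]}$ has radius $C$ and determines~$\psi$.
\end{lemma}

\begin{proof}
Let $\psi(x)$ be the first component of the centered $\tau^j$-representation of $\varphi\sigma^m(x)$ in~$Y$.
Let $\kappa(x)$ be the number of blocks of this representation which start at one of the positions $1,\dots,|\sigma^m(x_0)|$.
The two displayed relations follow, and $\kappa(x)\le1+|\sigma^m|/\mn{\tau^j}\le C$ by~(K1).

The word $\psi(x)_{[0,\kappa(x)]}$ is read from the states at positions $0,\dots,|\sigma^m(x_0)|$.
By (K3), these states depend only on the letters of $\sigma^m(x)$ at distance at most $K\mn{\tau^j}+\mn{\sigma^m}\le(K^2+1)\mn{\sigma^m}$ from these positions, hence only on $x_{[-C,C]}$.
Finally, $\psi(x)$ is the concatenation of the words $\psi(T^ix)_{[0,\kappa(T^ix))}$ for $i\in\Z$.
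\end{proof}

\begin{proposition}\label{p:relation}
For every factor map $\varphi\colon X\to Y$, there are $P,Q\ge1$ such that $\varphi\sigma^P\sim\tau^Q\varphi$ and $\lambda^P=\mu^Q$.
Moreover, there is a constant $H$, depending on $\varphi$, such that
\begin{equation}\label{e:discrepancy}
\bigl|\ell_\sigma(x_{[0,k)})-\ell_\tau(\varphi(x)_{[0,k)})\bigr|\le H\quad\text{for all }x\in X,\ k\ge0.
\end{equation}
\end{proposition}

\begin{proof}
For each $m$, let $j$ be maximal with $\mn{\tau^j}\le\mn{\sigma^m}$.
The pair $(m,j)$ is balanced by (K1), and $j$ tends to infinity with~$m$.
Lemma~\ref{l:dill} applies for all large $m$ and produces only finitely many maps~$\psi$.
Thus the same $\psi$ is obtained for two pairs $(m,j)$ and $(m+P,j+Q)$ with $P,Q\ge1$.
Then $\varphi\sigma^P\sigma^m\sim\tau^Q\tau^j\psi\sim\tau^Q\varphi\sigma^m$, and so $\varphi\sigma^P\sim\tau^Q\varphi$.

By iteration, $\varphi\sigma^{tP}\sim\tau^{tQ}\varphi$ for all $t\ge1$, with offsets $\delta_t$ satisfying
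\[
\max|\delta_{t+1}|\le\max|\delta_t|+|\tau^{tQ}|\max|\delta_1|.
\]
Hence $2\max|\delta_t|\le H\mu^{tQ}$ for some $H$ independent of~$t$.
By \eqref{e:offset},
\[
\Bigl|\,|\sigma^{tP}(x_{[0,k)})|/\mu^{tQ}-|\tau^{tQ}(\varphi(x)_{[0,k)})|/\mu^{tQ}\Bigr|\le H.
\]
When $t\to\infty$, the second term tends to $\ell_\tau(\varphi(x)_{[0,k)})$, which exceeds $H$ if $k$ is large.
For such $k$, the first term stays bounded and bounded away from $0$, which forces $\lambda^P=\mu^Q$.
Passing to the limit for arbitrary $k$ now gives \eqref{e:discrepancy}.
\end{proof}

\begin{theorem}\label{t:radius}
For every factor map $\varphi\colon X\to Y$, there is $s\in\Z$ such that $T^s\varphi$ has exponential radius.
\end{theorem}

\begin{proof}
Take $P,Q$ as in Proposition~\ref{p:relation} and put $(m,j)=(tP,tQ)$, with $t$ so large that $\varphi$ has radius $\mn{\sigma^m}$.
Then $\varphi\sigma^m\sim\tau^j\varphi$.
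Dividing \eqref{e:offset} by $k$ and letting $k\to\infty$ gives $\mn{\sigma^m}\le|\tau^j|$ and $\mn{\tau^j}\le|\sigma^m|$.
So $(m,j)$ is balanced by~(K1).

Let $\psi,\kappa,C$ be given by Lemma~\ref{l:dill}.
From $\tau^j\psi\sim\tau^j\varphi$ we get $\psi\sim\varphi$, with some offset~$\eta$.
Computing $\psi(Tx)$ in two ways gives $\eta T-\eta=\kappa-1$.
By Lemma~\ref{l:coboundary}, the radius of $\eta$ and $\max\eta-\min\eta$ are bounded by an exponential integer~$C'$.

Put $s=\max\eta$.
Then $\varphi(x)_s=\psi(x)_{s-\eta(x)}$ with $0\le s-\eta(x)\le C'$.
Since
\[
\sum_{0\le i<2C'}\kappa(T^ix)=2C'+\eta(T^{2C'}x)-\eta(x)\ge C',
\]
the word $\psi(x)_{[0,C']}$ depends only on $x_{[-C,2C'+C]}$.
Therefore $T^s\varphi$ has radius $2C'+C$.
\end{proof}

We recover the following result of Durand~\cite{Durand}.

\begin{corollary}\label{c:coalescence}
If $\varphi\colon X\to Y$ and $\chi\colon Y\to X$ are factor maps, then $\varphi$ is a conjugacy.
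\end{corollary}

\begin{proof}
By Theorem~\ref{t:radius}, there are finitely many factor maps $X\to X$ up to powers of~$T$.
Thus $(\chi\varphi)^{i+j}=T^s(\chi\varphi)^i$ for some $i,j\ge1$ and $s\in\Z$.
As $(\chi\varphi)^i$ is onto, $(\chi\varphi)^j=T^s$, and $\varphi$ is injective.
\end{proof}

An exponential radius cannot be avoided.

\begin{example}\label{ex:radius}
Let $\sigma$ be as in Example~\ref{ex:constant}.
Define $\tau$ on $\{a_1,\dots,a_n,b\}$ by $\tau(a_{n-1})=ba_n^{r-1}$, $\tau(b)=a_1a_n$, and $\tau(a_i)=\sigma(a_i)$ for $i\ne n-1$.
Let $\pi$ replace $b$ by $a_n$ and fix the other letters.
Since $\pi\tau=\sigma\pi$, this defines a factor map $Y\to X$.
It is injective: if $(z,k)$ is a centered $\tau$-representation of $y$ in $Y$, then $\pi(y)$ determines $(\pi(z),k)$ by Theorem~\ref{t:mosse}, and $y=T^k\tau(\pi(z))$.

The word $a_n^{r^{n-1}}$ occurs in~$X$.
In $Y$, the powers of $b$, of $a_n$ and of $a_i$ for $i<n$ have length at most $1$, $r-1$ and $r^{i-1}$ respectively.
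Hence every conjugacy from $X$ to $Y$ requires radius at least $(r^{n-1}-r^{n-2})/2$.
\end{example}

\section{Compressed return words}\label{s:return}
A \emph{straight-line program} is a list of definitions $W_1,\dots,W_s$, where each $W_i$ is a letter or a product $W_jW_k$ with $j,k<i$.
It represents the word $W_s$.
For instance, $\sigma^m(a)$ is represented by a program of size $O((m+1)N)$.
In our algorithms, words are given by such programs and integers are written in binary.
The following results are from \cite{Plandowski,KRS}; see also the survey~\cite{Lohrey}.

\begin{proposition}\label{p:SLP}
Given straight-line programs for words $u,v$ and integers $i,j$, one can compute $|u|$ and a program for $u_{[i,j)}$, decide whether $u=v$, and decide whether $u$ occurs in $v$, all in polynomial time.
\end{proposition}

By binary search, one also finds in polynomial time the longest common prefix of two words, and the first or last occurrence of $u$ in $v$ starting in a given interval.
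Our algorithms nest the extraction of factors only a bounded number of times, so the programs keep polynomial size.
By Lemma~\ref{l:lengths}(iii), membership in $\cL(\sigma)$ is decidable in polynomial time.
In particular, we can list $\cL_k(\sigma)$ for $k\le5$.

A \emph{complete return word} to a nonempty word $u\in\cL(\sigma)$ is a word of $\cL(\sigma)$ with exactly two occurrences of $u$, one as a prefix and one as a suffix.
In the next lemma, $X$ may be finite.

\begin{lemma}\label{l:return}
The number of complete return words to $u$ is polynomial, with a bound independent of~$u$.
They can be computed in time polynomial in $N$ and in the size of a program for~$u$.
\end{lemma}

\begin{proof}
Let $i$ be minimal with $\mn{\sigma^i}\ge|u|$.
By Lemma~\ref{l:lengths}, each word of $\cL(\sigma)$ of length $2|\sigma^{i+2n^2}|$ contains~$u$.
A complete return word $w$ thus satisfies $|u|<|w|\le2|\sigma^{i+2n^2}|+1$.
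By the same lemma, there is a polynomial integer $e$, independent of $u$, such that $w$ occurs in $\sigma^{i+e}(a)$ for all letters $a$, and such that $|\sigma^j|<|u|$ for $0\le j\le i-e$.

Let $j\geq 0$ be minimal such that $w$ occurs in $z=\sigma^{j+1}(a)$ for some letter~$a$.
Then $i-e\le j<i+e$.
The word $z$ is a product of $|\sigma(a)|$ blocks $\sigma^j(b)$, none of which contains~$w$.
So the occurrence of $w$ covers the first position $t$ of one of these blocks.
There are at most $2eN$ choices for $(j,a,t)$.

Fix such a choice.
An occurrence of a complete return word in $z$ which covers $t$ is given by two consecutive starting positions $s<s'$ of $u$ in $z$, with $s\le t<s'+|u|$.
At most one such pair satisfies $s+|u|\le t$, and at most one satisfies $s'>t$.
In the other pairs, both occurrences of $u$ cover~$t$.

The occurrences of $u$ covering $t$ form an arithmetic progression.
Indeed, let $d,d'$ be the gaps between three consecutive ones.
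They are periods of $u$ with $d+d'<|u|$, so $\gcd(d,d')$ is a period of $u$ and of the word spanned by the three occurrences.
Since the occurrences are consecutive, $d=d'=\gcd(d,d')$.

Each choice of $(j,a,t)$ thus yields at most three complete return words.
They are found by a bounded number of searches for first or last occurrences.
\end{proof}

\begin{corollary}\label{c:finite}
One can decide in polynomial time whether $X$ is finite and, if so, compute its cardinality.
\end{corollary}

\begin{proof}
Take $u\in\cL(\sigma)$ of length $|\sigma|^{2n}$.
If $u$ has a single complete return word, then $X$ is finite.
Conversely, if $\Card(X)=d$ is finite, then $d\le|u|$ by Theorem~\ref{t:mosse}.
So $u$ has a single complete return word, whose length is $|u|+d$.
\end{proof}

\begin{corollary}\label{c:branching}
Suppose that $X$ is infinite.
\begin{enumerate}
\item[\rm(i)] Given $h\ge1$, one can compute, in time polynomial in $N$ and $\log h$, a list of words of $\cL_h(\sigma)$ which contains $x_{[-h,0)}$ for every branching point~$x$.
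The number of words in the list is polynomial, with a bound independent of~$h$.
\item[\rm(ii)] The number of orbits containing a branching point is polynomial.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $u$ be the prefix of length $h$ of $\sigma^{n\lceil\log_2h\rceil}(a)$, for some letter $a$.
Let $(x,x')$ be a branching pair, and let $s\le-h$ be maximal such that $u$ starts at position $s$ in~$x$.
The complete return words starting at $s$ in $x$ and in $x'$ both cover position~$0$.
They are thus distinct, with longest common prefix $x_{[s,0)}$.
For (i), it suffices to list the suffixes of length $h$ of the longest common prefixes of two distinct complete return words to~$u$.

Since the bound does not depend on $h$, the number of left-infinite words $(x_i)_{i<0}$ with $x$ branching is polynomial.
Distinct points of an orbit have distinct left-infinite words by (K2), so an orbit contains finitely many branching points.
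The last one, say $x$, is determined by $(x_i)_{i<0}$ and~$x_0$.
This proves~(ii).
\end{proof}

A bound as in (ii) also follows from~\cite{EM}.

\section{Normalized conjugacies}\label{s:conj}
In this section, $X$ and $Y$ are again infinite.
We show that, for a conjugacy, the exponents of Proposition~\ref{p:relation} can be taken polynomial.
The first lemma and its proof are a variant of an argument of Dobrowolski~\cite{Dobrowolski}.

\begin{lemma}\label{l:house}
Let $\theta>1$ be an algebraic integer of degree $d$ whose conjugates have modulus at most~$\theta$.
Then $\theta^{12d^2}>3$.
\end{lemma}

\begin{proof}
Choose a prime $r$ with $6d<r\le12d$, and let $S_k\in\Z$ be the sum of the $k$-th powers of the conjugates of~$\theta$.
We have $S_{kr}\equiv S_k^r\equiv S_k \pmod r$.
If $\theta^{12d^2}\le3$, then $|S_{kr}-S_k|\le6d<r$ for $1\le k\le d$, so $S_{kr}=S_k$.
By Newton's identities, $\theta^r$ is then a conjugate of $\theta$, although $\theta^r>\theta$.
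\end{proof}

\begin{proposition}\label{p:exponents}
For every conjugacy $\varphi\colon X\to Y$, there are polynomial integers $p,q\ge1$ such that $\varphi\sigma^p\sim\tau^q\varphi$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:relation}, $\lambda^{p_0}=\mu^{q_0}$ for some coprime $p_0,q_0\ge1$.
Take integers $u,v$ with $uq_0+vp_0=1$ and put $\theta=\lambda^u\mu^v$.
Then $\theta^{q_0}=\lambda$ and $\theta^{p_0}=\mu$.
So $\theta$ satisfies the hypotheses of Lemma~\ref{l:house}, and its degree is at most $N^2$ because $\theta\in\mathbb{Q}(\lambda,\mu)$.
It follows that $p_0,q_0\le12N^4\ln N$.

By recognizability, $\sigma$ induces an injective map on the set of orbits of~$X$.
It sends an orbit containing a branching point to another such orbit, and hence permutes these finitely many orbits.
The same is true for~$\tau$.
Let $x$ be a branching point and $y=\varphi(x)$.
Since $\varphi$ is injective, the orbit of $y$ contains a branching point.
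By Corollary~\ref{c:branching}(ii), there is a polynomial $t\ge1$ such that $\sigma^t$ preserves the orbit of $x$ and $\tau^t$ preserves that of~$y$.

Put $p=tp_0$ and $q=tq_0$, and write $\sigma^p(x)=T^sx$ and $\tau^q(y)=T^{s'}y$.
For $k\ge0$, let $i_k=s+|\sigma^p(x_{[0,k)})|$ and $j_k=s'+|\tau^q(y_{[0,k)})|$, so that
\[
\varphi\sigma^p(T^kx)=T^{i_k}y,\qquad \tau^q\varphi(T^kx)=T^{j_k}y.
\]
Using \eqref{e:discrepancy} twice and $\lambda^p=\mu^q$, we obtain, with errors bounded independently of $k$,
\begin{align*}
\ell_\tau(y_{[s,i_k)})&=\ell_\sigma(x_{[s,i_k)})+O(1)=\lambda^p\ell_\sigma(x_{[0,k)})+O(1)\\
&=\mu^q\ell_\tau(y_{[0,k)})+O(1)=\ell_\tau(y_{[s',j_k)})+O(1).
\end{align*}
As $\ell_\tau$ is positive on letters, $|i_k-j_k|$ is bounded by some~$H'$.
The set of $z\in X$ such that $\varphi\sigma^p(z)=T^i\tau^q\varphi(z)$ for some $|i|\le H'$ is closed and contains the forward orbit of~$x$.
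It is therefore equal to~$X$.
\end{proof}

\begin{definition}
A conjugacy is \emph{normalized} if it sends some branching pair to a branching pair.
\end{definition}

The images of the two points of a branching pair under a conjugacy are distinct and agree on a left half-line.
Thus every conjugacy becomes normalized after composition with a power of~$T$.

\begin{proposition}\label{p:normalized}
There are a polynomial $E$ and an exponential $D$, depending only on $N$, with the following property.
Every normalized conjugacy $\varphi\colon X\to Y$ has radius $D$ and satisfies $\varphi\sigma^p\sim\tau^q\varphi$ for some $1\le p,q\le E$, with an offset of radius $D$ and absolute value at most~$D$.
\end{proposition}

\begin{proof}
By Theorem~\ref{t:radius}, there are $s,s'$ such that $\varphi_0=T^s\varphi$ and $T^{s'}\varphi_0^{-1}$ have an exponential radius~$R$.
Their composition $T^{s'}$ has radius $2R$.
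If $|s'|>2R$, each letter of a point of $X$ would be determined by the letters on one side of it, which is impossible in an infinite shift space.
So $\varphi_0^{-1}$ has radius $3R$.

For distinct points $z,z'$ which agree on a left half-line, let $\Delta(z,z')$ be the first position where they differ.
If a conjugacy and its inverse have radius $r$, then the conjugacy changes $\Delta$ by at most~$r$.
Let $(x,x')$ be a branching pair whose image under $\varphi$ is branching.
Applying this remark to $\varphi_0$ gives $|s|\le3R$.
Hence $\varphi$ and $\varphi^{-1}$ have radius $6R$.

Take $p,q$ from Proposition~\ref{p:exponents}, and let $\delta$ be the offset.
By \eqref{e:offset} with $k=1$, the function $\delta T-\delta$ has exponential radius and absolute value.
By Lemma~\ref{l:coboundary}, the radius of $\delta$ and $\max\delta-\min\delta$ are exponential.
It remains to bound one value of~$\delta$.

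Put $z=\tau^q\varphi(x)$ and $z'=\tau^q\varphi(x')$.
By (K3), we have $0\le\Delta(z,z')\le K\mn{\tau^q}$, and likewise
\[
\bigl|\Delta(\varphi\sigma^p(x),\varphi\sigma^p(x'))\bigr|\le K\mn{\sigma^p}+6R.
\]
The last two points are $T^{\delta(x)}z$ and $T^{\delta(x')}z'$.
We have $\delta(x)=\delta(x')$, since otherwise $z$ would have a period on a left half-line, contrary to~(K2).
Therefore $|\delta(x)|\le K\mn{\tau^q}+K\mn{\sigma^p}+6R$, which is exponential.
\end{proof}

\section{Deciding conjugacy}\label{s:algo}
Assume first that $X$ and $Y$ are infinite.
Take $E=N^c$ and $D=2^{N^c}$ in Proposition~\ref{p:normalized}, for a suitable absolute integer $c$.
Put $m=n\lceil\log_2(2DK)\rceil$, so that $m$ is polynomial and
\begin{equation}\label{e:level}
\mn{\sigma^m}\ge2DK.
\end{equation}

A \emph{table} $f$ assigns to each $abc\in\cL_3(\sigma)$ a nonempty word $f(abc)$ on~$B$.
It defines a map $f\colon X\to B^\Z$, where $f(x)$ is the concatenation of the words $f(x_{i-1}x_ix_{i+1})$, the one with $i=0$ starting at position~$0$.
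The table has \emph{level} $j$ if $|f(abc)|=|\sigma^j(b)|$ for all $abc$.
In that case, by (K3), the formula
\[
\varphi(T^k\sigma^j(x))=T^kf(x)\qquad(x\in X,\ 0\le k<|\sigma^j(x_0)|)
\]
defines a continuous map $\varphi\colon X\to B^\Z$ commuting with~$T$.
We say that the table \emph{describes}~$\varphi$.

A table of level $j+1$ describing the same map is obtained by assigning to $abc$ the product of the words $f(w)$, where $w$ runs through the factors of length $3$ of $\sigma(abc)$ centered at the successive positions of $\sigma(b)$.
This adds $O(n^3N)$ definitions to the straight-line programs.

\begin{lemma}\label{l:candidates}
One can compute in polynomial time a list of tables of level $m$ such that every normalized conjugacy from $X$ to $Y$ is described by one of them.
\end{lemma}

\begin{proof}
Let $h=2|\sigma^{m+2n+2n^2}|$.
By Lemma~\ref{l:lengths}, each word of $\cL_h(\sigma)$ contains $\sigma^m(abc)$ for all $abc\in\cL_3(\sigma)$.
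Compute the lists of Corollary~\ref{c:branching}(i) for $X$ and for~$Y$.
To each word $u$ of the first list and each word $v$ of the second, associate the following table.
For $abc\in\cL_3(\sigma)$, find the first occurrence of $\sigma^m(abc)$ in $u$, and take the factor of $v$ lying at the positions of its middle block $\sigma^m(b)$.

Let $\varphi$ be a normalized conjugacy and let $x$ be a branching point such that $\varphi(x)$ is branching.
The words $u=x_{[-h,0)}$ and $v=\varphi(x)_{[-h,0)}$ are in the lists.
Since $\varphi$ has radius $D\le\mn{\sigma^m}$, it writes the same word at the positions of the middle block of every occurrence of $\sigma^m(abc)$, in every point of~$X$.
Hence the table associated with $(u,v)$ describes~$\varphi$.
\end{proof}

\begin{lemma}\label{l:test}
There is a polynomial-time test on tables of level $m$ with the following properties.
A table which passes the test describes a factor map from $X$ onto~$Y$.
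A table which describes a normalized conjugacy from $X$ to $Y$ passes the test.
\end{lemma}

\begin{proof}
Let $\varphi$ be the map described by the table.
For each $1\le p,q\le E$, we proceed as follows.
Raising the level $p$ times gives a table $f$ defining the map $\varphi\sigma^{m+p}$.
Applying $\tau^q$ to the words of the given table yields a table $g$ defining $\tau^q\varphi\sigma^m$.
By \eqref{e:level}, all words in these tables have length at least $2DK$.

We look for a function $d\colon\cL_2(\sigma)\to\{-D,\dots,D\}$ such that
\begin{equation}\label{e:test1}
|f(abc)|+d(ab)=|g(abc)|+d(bc)
\end{equation}
for all $abc\in\cL_3(\sigma)$, and such that, for all $a'abcc'\in\cL_5(\sigma)$,
\begin{equation}\label{e:test2}
f(abc)\text{ occurs in }g(a'ab)\,g(abc)\,g(bcc')\text{ at position }|g(a'ab)|+d(ab).
\end{equation}
To do so, fix one word $a'abcc'\in\cL_5(\sigma)$ and find the least value of $d(ab)$ in $\{-D,\dots,D\}$ for which \eqref{e:test2} holds.
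Compute the other values from \eqref{e:test1} along a spanning tree of the connected graph with vertices $\cL_2(\sigma)$ and edges $\cL_3(\sigma)$.
Then check all the conditions.
The table passes the test if this succeeds for some $(p,q)$.
By Proposition~\ref{p:SLP}, the test runs in polynomial time.

Suppose that the table passes.
Let $x\in X$, and let $F_i$ and $G_i$ be the starting positions in $f(x)$ and $g(x)$ of the images of $x_{i-1}x_ix_{i+1}$.
By \eqref{e:test1}, the number $G_i+d(x_{i-1}x_i)-F_i$ does not depend on~$i$.
By \eqref{e:test2}, it follows that
\begin{equation}\label{e:fg}
f(x)=T^{d(x_{-1}x_0)}g(x).
\end{equation}
The shift space $Z=\varphi(X)$ is minimal.
Each $z\in Z$ is a shift of some $\varphi\sigma^m(x)$.
Then $\tau^q(z)$ is a shift of $g(x)$, hence of $f(x)\in Z$.
So $\tau^q(Z)\subseteq Z$, and all words $\tau^{tq}(z_0)$, $t\ge0$, occur in~$Z$.
Thus $Y\subseteq Z$ by primitivity, and $Y=Z$ by minimality.

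Suppose now that $\varphi$ is a normalized conjugacy.
Take $p,q$ and the offset $\delta$ from Proposition~\ref{p:normalized}.
By \eqref{e:level}, $\delta(\sigma^m(x))$ depends only on $x_{-1}x_0$; call it $d(x_{-1}x_0)$.
Then \eqref{e:fg} holds for all~$x$.
This gives \eqref{e:test2} and, by comparing $x$ with $Tx$, also \eqref{e:test1}.
Two different values of $d(ab)$ in $\{-D,\dots,D\}$ cannot both satisfy \eqref{e:test2} for the fixed word.
Indeed, $f(abc)\in\cL(\tau)$ would then have a period at most $2D$ and length at least $2DK$, contrary to~(K2).
The procedure therefore finds this function $d$, and the table passes.
\end{proof}

\begin{theorem}\label{t:main}
Given primitive morphisms $\sigma$ and $\tau$, one can decide in time polynomial in $\|\sigma\|+\|\tau\|$ whether $X(\sigma)$ and $X(\tau)$ are conjugate.
If they are conjugate and infinite, one can compute in polynomial time a list of tables which describe, up to powers of $T$, exactly the conjugacies from $X(\sigma)$ to $X(\tau)$.
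\end{theorem}

\begin{proof}
If one of the shifts is finite, they are conjugate if and only if they have the same cardinality, and Corollary~\ref{c:finite} applies.
Otherwise, compute the tables of Lemma~\ref{l:candidates} and keep those which pass the test of Lemma~\ref{l:test}.
Do the same with $\sigma$ and $\tau$ exchanged, and accept if both lists are nonempty.

If $X$ and $Y$ are conjugate, there are normalized conjugacies in both directions, so the algorithm accepts.
If it accepts, there are factor maps in both directions.
By Corollary~\ref{c:coalescence}, every table of the first list then describes a conjugacy.
This list describes all normalized conjugacies, hence all conjugacies up to powers of~$T$.
\end{proof}

Taking $\tau=\sigma$ gives the automorphisms of an infinite shift $X(\sigma)$ in polynomial time.
We note two other consequences.
Two shifts are \emph{flip conjugate} if one is conjugate to the other or to its mirror image.

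\begin{corollary}
Given primitive morphisms $\sigma$ and $\tau$, one can decide in polynomial time whether $X(\sigma)$ and $X(\tau)$ are flip conjugate, and whether $\cL(\sigma)=\cL(\tau)$.
\end{corollary}

\begin{proof}
The mirror image of $Y$ is defined by the morphism obtained by reversing the words $\tau(b)$, so the first assertion follows from Theorem~\ref{t:main}.
For the second, we must decide whether $X=Y$.
We may assume that $A=B$ and, by Corollary~\ref{c:finite}, that $X$ and $Y$ have the same cardinality.
If it is a finite number $d$, it suffices to test whether one word of $\cL_d(\sigma)$ lies in $\cL(\tau)$.
Otherwise, the table $abc\mapsto\sigma^m(b)$ describes the identity, and it passes the test of Lemma~\ref{l:test} if and only if $X=Y$.
\end{proof}

We have not tried to optimize the degree of the polynomial in Theorem~\ref{t:main}.
For the constant of recognizability, Theorem~\ref{t:mosse} and Example~\ref{ex:constant} place the best exponent of $|\sigma|$ between $n-1$ and $4n$.

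\smallskip
The decidability results of \cite{DL22} cover more than what we have shown to be polynomial.
They include minimal shifts given by non-primitive morphisms, and the question whether $Y$ is a factor of~$X$.
Theorem~\ref{t:radius} holds for all factor maps between infinite shifts of primitive morphisms, but Proposition~\ref{p:exponents} and Lemma~\ref{l:candidates} use the fact that a conjugacy does not identify the two points of a branching pair.
We leave open whether the existence of a factor map can be decided in polynomial time.

\end{document}
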